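\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical scattering with an inverse-square potential]{Scattering at critical regularity for the radial cubic NLS with an inverse-square potential}
\author{Claude}
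\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing cubic Schr\"odinger equation on $\R^3$ with the potential $a|x|^{-2}$. For every $a>-\frac14$, we prove global well-posedness and scattering for arbitrary radial data in the critical space $\dot H^{1/2}$, and more generally in $\dot B^{1/2}_{2,3}$. No a priori bound on the solution is assumed. The main tool is a third-order Morawetz inequality, which yields a space-time estimate that depends on the energy alone.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing cubic nonlinear Schr\"odinger equation
\begin{equation}\label{nls}\tag{$\mathrm{NLS}_a$}
(i\partial_t-\La)u=|u|^2u,\quad u(0)=u_0,\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $\La$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$ and $a>-\frac14$. In this range Hardy's inequality gives $\|\La^{1/2}f\|_{L^2}\sim\|\nabla f\|_{L^2}$. The flow preserves the mass $\int|u|^2\,dx$ and the energy
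\[
\int_{\R^3}\tfrac12|\nabla u|^2+\tfrac{a}{2|x|^2}|u|^2+\tfrac14|u|^4\,dx.
\]
It also commutes with the scaling $u\mapsto Lu(L^2t,Lx)$, which leaves the norms of $\dot H^{1/2}$ and of the Besov spaces $\dot B^{1/2}_{2,q}$ invariant. Data in these critical spaces may have infinite mass and infinite energy, and no coercive conserved quantity is known at their scaling. We show that in the radial case the solutions are nevertheless global and scatter.

\subsection{Discussion of past results}
For defocusing intercritical powers, Zhang and Zheng \cite{ZZ} proved scattering in $H^1$ for a range of couplings, which is $a\geq0$ in three dimensions. Killip, Murphy, Visan, and Zheng \cite{KMVZ} treated the focusing cubic equation below the ground state. Lu, Miao, and Murphy \cite{LMM} extended both results in dimensions three to six. The case of their defocusing theorem relevant here is the following.

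\begin{theorem}[Scattering in $H^1$, \cite{LMM}]\label{T:LMM}
Let $a>-\frac14$ and $u_0\in H^1(\R^3)$. Then \eqref{nls} has a global solution $u\in C(\R;H^1)$, which conserves mass and energy, and $e^{it\La}u(t)$ converges in $H^1$ as $t\to\pm\infty$.
\end{theorem}

Below the energy space, most of the literature concerns $a=0$. It begins with the Fourier truncation method of Bourgain \cite{B} and the $I$-method \cite{CKSTT}. Scattering in $H^s$ for all $s>\frac12$ is due to Dodson \cite{D} for radial data and to Su and Zhao \cite{SZ} in general. At $s=\frac12$, Kenig and Merle \cite{KM} proved scattering for solutions that are assumed to stay bounded in $\dot H^{1/2}$. Dodson \cite{D2} obtained an unconditional result in a smaller critical space. Very recently, Chen, Shen, Su, Wu, and Zhao settled the radial case.

\begin{theorem}[Critical scattering, free case \cite{CSSWZ}]\label{T:free}
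Let $a=0$ and let $u_0\in\dot H^{1/2}(\R^3)$ be radial. Then the solution is global and scatters. Its $L_t^\infty\dot H_x^{1/2}$ and $L^5_{t,x}$ norms are bounded in terms of $\|u_0\|_{\dot H^{1/2}}$.
\end{theorem}

For $a\neq0$, Deng, Song, and Zhang \cite{DSZ} proved global well-posedness for radial data in $H^s$ with $s>\frac{11}{13}$ and $a>0$. They remark that this extends to $a>-\frac14$ and that scattering can be obtained for $s>\frac57$. For the radial wave equation with an inverse-square potential, scattering in the critical space was proved by Du and Liu \cite{DL}, with $a\geq0$ in three dimensions.

\subsection{Discussion of main results}
Our result lowers the regularity in Theorem~\ref{T:LMM} to the scaling exponent for radial data, and it keeps the whole range of couplings. Solutions are understood as in Definition~\ref{D:sol}.

\begin{theorem}[Scattering at critical regularity]\label{T:main}
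Let $a>-\frac14$ and $2\leq q\leq3$, and let $u_0\in\dot B^{1/2}_{2,q}(\R^3)$ be radial. Then \eqref{nls} has a unique global solution $u$. It belongs to $L^5_{t,x}(\R\times\R^3)$, and there exist $u_\pm\in u_0+\dot H^{1/2}$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it\La}u_\pm\|_{\dot H^{1/2}}=0.
\]
If $q<3$, there is a nondecreasing function $C_{a,q}$ such that
\begin{equation}\label{uniform}
\|u\|_{L^5_{t,x}}+\sup_{t\in\R}\|u(t)-e^{-it\La}u_0\|_{\dot H^{1/2}}\leq C_{a,q}\bigl(\|u_0\|_{\dot B^{1/2}_{2,q}}\bigr).
\end{equation}
\end{theorem}

The choice $q=2$ is $\dot H^{1/2}$, so Theorem~\ref{T:free} is the case $a=0$, $q=2$. We do not use that theorem. For $q>2$ the result appears to be new even when $a=0$. The value $q=3$ is the largest for which $\dot B^{1/2}_{2,q}\subset L^3$.

The natural conjecture is scattering in the critical Sobolev space for all defocusing intercritical powers and without symmetry, and we do not prove this. Radial symmetry is used throughout, and the cancellation in Lemma~\ref{L:identity} is specific to the cubic power.

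The difficulty is that the usual Morawetz estimates are bounded by the $\dot H^{1/2}$ norm, which is the quantity we lack. We replace them with an estimate that involves only the energy (Proposition~\ref{P:smoothing}). A radial function of unit energy obeys $|u|^2\lesssim r^{-4/3}$. Outside radius $r$, the nonlinearity therefore acts as a small potential on waves of frequency much larger than $r^{-1/3}$. For the slower waves we prove a third-order Morawetz inequality with weight $r^{1/3}$. It is modeled on the conserved quantity that follows the energy in the Zakharov--Shabat hierarchy \cite{ZS}. Attractive potentials require a correction that depends nonlinearly on $r|u|$.

With this estimate, the energy of the low frequencies is almost conserved uniformly in time, in the spirit of \cite{B,CKSTT,D}. We truncate in the \emph{time} frequency, since such projections commute with $\La$ and interact simply with the cubic term. Scattering then follows by repeatedly discarding outgoing waves, using a decomposition of Enss type \cite{E}. The proof in \cite{CSSWZ} also treats slow waves separately. It uses pseudoconformal time, and it offsets a loss in the time integration by exponential decay in frequency.

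\subsection{Outline of the paper}
Section~\ref{S:prelim} contains the linear estimates and the local theory. In Section~\ref{S:mor} we prove the Morawetz inequality and the resulting space-time estimate. Section~\ref{S:energy} establishes almost conservation of the energy, and Section~\ref{S:large} treats large times. The proof of Theorem~\ref{T:main} is completed in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

Implicit constants may depend on $a$ and on fixed cutoff functions. We write $x\wedge y=\min\{x,y\}$, and $z\cdot w=\Re(\bar zw)$ for complex numbers. A prime denotes $\partial_r$.

\subsection{Harmonic analysis for radial functions}
We set
\[
\psi=ru,\quad A=i\partial_t,\quad H=-\partial_r^2+ar^{-2},\quad F(\psi)=r^{-2}|\psi|^2\psi .
\]
Then \eqref{nls} becomes
\begin{equation}\label{eq}
A\psi=H\psi+F(\psi),\qquad r>0.
\end{equation}
The form domain of $H$ is $H_0^1=H^1_0(0,\infty)$, and $\|H^{1/2}\phi\|_2\sim\|\phi'\|_2$. The energy is a constant multiple of $E(\phi)=\frac12\|H^{1/2}\phi\|_2^2+\frac14\int r^{-2}|\phi|^4\,dr$. For a real cutoff $\zeta$ we have the localization formula
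\begin{equation}\label{loc}
\|H^{1/2}(\zeta\phi)\|_2^2=\Re\langle H\phi,\zeta^2\phi\rangle+\|\zeta'\phi\|_2^2 .
\end{equation}
From $|\phi|^2\leq r\|\phi'\|_2^2$ and $r^2|u|^3\leq3\int_r^\infty|u|^2|u'|s^2\,ds$ we obtain
\begin{equation}\label{radial}
|\phi(r)|^2\lesssim rE(\phi)\wedge\bigl(rE(\phi)\bigr)^{2/3}.
\end{equation}

Let $\nu=\sqrt{a+1/4}$ and $p=\nu+\frac12>\frac12$, so that $a=p(p-1)$. Put $\mathcal J(s)=\sqrt sJ_\nu(s)$ and $\mathcal H(s)=\sqrt sH_\nu^{(1)}(s)$. For $0\leq\arg s\leq\frac\pi2$, the classical Bessel estimates give
\begin{equation}\label{bessel}
|\mathcal J(s)|\lesssim(1\wedge|s|)^pe^{\Im s},\qquad|\mathcal H(s)|\lesssim(1\wedge|s|)^{1-p}e^{-\Im s}.
\end{equation}
The first derivatives obey the same bounds when $|s|\geq\frac13$. The Hankel transform $\tilde\phi(k)=\int_0^\infty\mathcal J(kr)\phi(r)\,dr$ is a unitary involution that turns $H$ into multiplication by $k^2$. We define
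\[
\|\phi\|_{\dot H^s}=\|k^s\tilde\phi\|_2,\qquad\|\phi\|_{\B_q}^q=\sum_{K\in2^{\mathbb Z}}\|k^{1/2}\tilde\phi\|_{L^2(K,2K)}^q,\qquad\B=\B_3 .
\]
By interpolation between $L^2$ and $\dot H^1$, these norms are equivalent to the usual $\dot H^s(\R^3)$ and $\dot B^{1/2}_{2,q}(\R^3)$ norms of $\phi/r$, for $0\leq s\leq1$. For the same reason, multiplication by a smooth function that is constant for large $r$ is bounded on these spaces.

We write $\hat\psi(\omega,r)=\int e^{i\omega t}\psi(t,r)\,dt$ and always use $k=|\omega|^{1/2}$. The symbol $\|\cdot\|_t$ denotes the $L^2(\R)$ norm in $t$, or in $\omega$, at fixed $r$. Fix an even smooth function $\varphi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and let $P_L=\varphi(A/L^2)$. This is convolution in time with a kernel whose $L^1$ norm is independent of $L$. Since $F$ is cubic,
\begin{equation}\label{support}
F(P_{L/3}\psi)\text{ has time frequencies in }\{|\omega|\leq\tfrac23L^2\}.
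\end{equation}

\subsection{Function spaces and linear estimates}
For an interval $I$, let $\Omega_R=I\times[R,2R]$ and
\begin{gather*}
\|\psi\|_{S(I)}^3=\int_0^\infty R^{-3/2}\|\psi\|_{L^6(\Omega_R)}^3\frac{dR}R,\qquad
\|f\|_{\N(I)}=\int_0^\infty R^{1/2}\|f\|_{L^2(\Omega_R)}\frac{dR}R,\\
\|y\|_{\X(I)}=\sup_{R>0}R^{-1/2}(1\wedge R)^{-1/2}\|y\|_{L^2(\Omega_R)}.
\end{gather*}
We omit $I$ when $I=\R$. The integrals are comparable to the corresponding dyadic sums. The norms $S$ and $\N$ respect the scaling $\psi\mapsto\psi(L^2t,Lr)$ of \eqref{eq}. H\"older's inequality gives $\|F(\psi)\|_\N\sim\|\psi\|_S^3$ and
\begin{gather}
\|r^{-2}\psi_1\psi_2\psi_3\|_\N\lesssim\|\psi_1\|_S\|\psi_2\|_S\|\psi_3\|_S,\label{tri}\\
\|f\|_{L^1_rL^2_t}+\|r^{1/2}f\|_{L^2_{t,r}}\lesssim\|f\|_\N,\qquad\|yf\|_{L^1_{t,r}}\lesssim\|y\|_\X\|f\|_\N.\label{dual}
\end{gather}
If $\sup_IE(w)\leq\eta^2\lesssim1$, then \eqref{radial} implies $\int_R^{2R}|w|^6\,dr\lesssim R^4\wedge R^{8/3}$ and
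\begin{equation}\label{lowbounds}
\|w\|_{S(I)}\lesssim|I|^{1/6},\qquad\bigl\|r^{-2}(\sup_t|w|^2)\,y\bigr\|_{\N(I)}\lesssim\eta^{4/3}\|y\|_{\X(I)}.
\end{equation}

\begin{lemma}[Linear estimates]\label{L:lin}
Let $\psi_-\in\B$ and $f\in\N$, and set
\[
\psi(t)=e^{-itH}\psi_--i\int_{-\infty}^te^{-i(t-s)H}f(s)\,ds,\qquad\psi_+=\psi_--i\int_\R e^{isH}f(s)\,ds.
\]
\begin{itemize}
\item[(i)] For any interval $I$, $\|\int_Ie^{isH}f(s)\,ds\|_{\dot H^{1/2}}\lesssim\|f\|_{\N(I)}$.
\item[(ii)] With $\alpha(\omega)=|\tilde\psi_-(k)|+\int_0^\infty|\hat f(\omega,s)|\,ds$, we have
\[
|\hat\psi(\omega,r)|\lesssim k^{-1}(1\wedge kr)^{1/2}\alpha(\omega).
\]
\item[(iii)] If $kr\geq\frac13$, then
\[
k|\hat\psi|+|\hat\psi'|\lesssim|\tilde\psi_-(k)|+|\tilde\psi_+(k)|+\int_{r/2}^\infty|\hat f|\,ds+e^{-kr/2}\int_0^{r/2}|\hat f|\,ds.
\]
\item[(iv)] $\|\psi\|_S+\|r^{-3/5}\psi\|_{L^5_{t,r}}\lesssim\|\psi_-\|_\B+\|f\|_\N$. If $\hat\psi=0$ for $k<1$, the same bound holds for $\|\psi\|_\X$.
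\end{itemize}
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty$. The Hankel transform of $\int e^{isH}f\,ds$ is $\int\mathcal J(kr)\hat f(k^2,r)\,dr$. Thus (i) follows from $d\omega=2k\,dk$, Minkowski's inequality, and \eqref{dual}.

Let $\kappa=k$ if $\omega>0$ and $\kappa=ik$ if $\omega<0$. Inserting $e^{-\eps t}$ in the Duhamel term and letting $\eps\downarrow0$ produces the resolvent $(H-\omega-i0)^{-1}$, so that
\[
\hat\psi(\omega,r)=\frac\pi k1_{\omega>0}\tilde\psi_-(k)\mathcal J(kr)-\frac{i\pi}{2\kappa}\Bigl[\mathcal H(\kappa r)\int_0^r\mathcal J(\kappa s)\hat f\,ds+\mathcal J(\kappa r)\int_r^\infty\mathcal H(\kappa s)\hat f\,ds\Bigr].
\]
Now \eqref{bessel} and $p>\frac12$ give (ii), as well as (iii) for $\omega<0$. For $\omega>0$ we obtain (iii) by writing
\[
\int_0^r\mathcal J(ks)\hat f\,ds=i(\tilde\psi_+-\tilde\psi_-)(k)-\int_r^\infty\mathcal J(ks)\hat f\,ds.
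\]

Let $\alpha_K$ be the $L^2_\omega$ norm of $\alpha$ over $K\leq k\leq2K$. Then $\|\alpha_K\|_{\ell^3}\lesssim\|\psi_-\|_\B+\|f\|_\N$. By (ii) and Bernstein's inequality in time,
\begin{equation}\label{bern}
r^{-2/n}\|\psi(r)\|_{L^n_t}\lesssim\sum_K(Kr)^{-2/n}(1\wedge Kr)^{1/2}\alpha_K,\qquad n\geq2.
\end{equation}
Young's inequality with $n=5,6$ gives the first part of (iv). The second part follows with $n=2$, summing over $K\geq1$.
\end{proof}

\subsection{Local well-posedness and stability}

\begin{definition}[Solution]\label{D:sol}
A solution on $I$ is a function $\psi=ru\in C(I;\B)$ that lies in $S(J)$ for every compact $J\subset I$ and satisfies the Duhamel formula for \eqref{eq}.
\end{definition}

\begin{proposition}[Local theory]\label{P:local}\leavevmode
\begin{itemize}
\item[(i)] Every $\psi_0\in\B$ generates a unique maximal solution. There is $\eta_0>0$ such that if $0\in I$ and $\|e^{-itH}\psi_0\|_{S(I)}\leq\eta\leq\eta_0$, then the solution exists on $I$ and $\|\psi\|_{S(I)}\leq2\eta$. The same holds with a scattering state at $t=\pm\infty$ in place of $\psi_0$.
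\item[(ii)] Let $0\in I$, $\|\Psi\|_{S(I)}\leq M$, and $e=(A-H)\Psi-F(\Psi)$. If
\[
\|e^{-itH}(\psi_0-\Psi(0))\|_{S(I)}+\|e\|_{\N(I)}\leq\eps\leq\eps(M),
\]
then the solution with data $\psi_0$ exists on $I$ and $\|\psi-\Psi\|_{S(I)}\lesssim_M\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is the contraction mapping principle in $S$, based on Lemma~\ref{L:lin} and \eqref{tri}. For (ii), Minkowski's inequality gives $\sum_j\|\Psi\|_{S(I_j)}^6\leq M^6$ for any partition of $I$. Hence $I$ splits into $O_M(1)$ intervals on which $\Psi$ is small. Listing them in order from $t=0$, we have
\[
\|\psi-\Psi\|_{S(I_j)}\lesssim\eps+\sum_{l\leq j}\|F(\psi)-F(\Psi)\|_{\N(I_l)}.
\]
The claim follows from \eqref{tri} by continuity and induction on $j$.
\end{proof}

We prove our a priori estimates in the following class.

\begin{definition}[Regular function]
A function $\psi\in C(\R;H_0^1)\cap S$ is \emph{regular} if $(A-H)\psi\in\N$, the limits $\psi_\pm=\lim_{t\to\pm\infty}e^{itH}\psi(t)$ exist in $H^1_0$, and $\|\psi\|_{L^2(\R\times(0,R))}=O(R)$.
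\end{definition}

Lemma~\ref{L:lin} applies to regular functions, and $P_L$ preserves regularity. Linear and nonlinear solutions with data in $H_0^1$ are regular. Indeed, a solution from Theorem~\ref{T:LMM} lies in $S$ on compact intervals by \eqref{lowbounds} and scaling, and near $t=\pm\infty$ by Proposition~\ref{P:local}(i). Thus $u\in L^5_{t,x}$ by Lemma~\ref{L:lin}(iv). The Strichartz estimates of \cite{BPST} bound the $L^\infty_tL^2_x\cap L^2_tL^6_x$ norm by the $L^2$ norm of the data and the $L^{10/7}_{t,x}$ norm of the forcing. Subdividing time, we get $u\in L^2_tL^6_x$, which implies the last condition.

\section{A third-order Morawetz inequality}\label{S:mor}

In this section we prove the space-time estimate on which the paper rests. Fix a smooth nonincreasing function $\lambda$ such that $\lambda=2$ on $(0,2]$ and
\[
r^{-1/3}\leq\lambda(r)\lesssim r^{-1/3},\qquad r|\lambda'|+r^2|\lambda''|\lesssim\lambda\qtq{for}r\geq1 .
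\]
It separates the slow frequencies from the fast ones at radius $r$.

\begin{proposition}[Morawetz inequality]\label{P:mor}
Suppose that $w(t,0)=0$, that $w'\in L^2(\R\times(0,R))$ for all $R$, and that
\[
|w|^2\leq C_0(r\wedge r^{2/3}),\qquad\hat w(\omega,r)=0\qtq{for}k>C_0\lambda(r).
\]
Let $e=(A-H)w-F(w)$. Assume also that $\|e\|_t$ is bounded near $r=0$, that $r^{1/3}\|Aw\|_t$ is bounded, and that $\liminf_{r\to\infty}(r^{-1}\|w\|_t+\|w'\|_t)<\infty$. Then
\[
\|r^{-1/3}Aw\|_{L^2_{t,r}}+\|Aw'\|_{L^2_{t,r}}\lesssim_{C_0}\|(r^{1/3}+r^{-1/3})e\|_{L^2_{t,r}}.
\]
\end{proposition}

We may assume that the right-hand side is finite. Then $w$ and all its time derivatives belong to $H^2_{\mathrm{loc}}((0,\infty);L^2_t)$, which justifies the computations below.

\subsection{The identity}
We regard the equation as an evolution in $\log r$. A dot denotes $r\partial_r$, and $\D=r\partial_r-\frac{11}3$. Set
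\[
y=r^2Aw,\qquad g=rw'-pw,\qquad\rho=|w|^2,\qquad j=iw\cdot g .
\]
Since $a=p(p-1)$, we have
\begin{equation}\label{ode}
\dot w=pw+g,\qquad\dot g=(1-p)g+\rho w-y+r^2e,\qquad\dot y=(2+p)y+r^2Ag .
\end{equation}
For a Lipschitz function $G(\rho)$ we will also use
\begin{equation}\label{form}
r\partial_r\int G\,w\cdot y\,dt=2\int\bigl[G\,w\cdot y+\partial_\rho(\rho G)\,\dot w\cdot y\bigr]dt .
\end{equation}
This follows from an integration by parts in $t$ and the pointwise identity
\[
\dot\rho\,(w\cdot iw_t)-\rho_t\,(w\cdot i\dot w)=2\rho\,\dot w\cdot iw_t.
\]

\begin{lemma}[Morawetz identity]\label{L:identity}
Let $c=\frac43p-\frac29$ and
\begin{align*}
V_0(r)&=\int\bigl[r^2Ag\cdot g+|y|^2-\tfrac12\rho\,w\cdot y+2j^2+(2p-\tfrac13)\,y\cdot g\bigr]dt,\\
\Q_0&=\tfrac23|y|^2+\tfrac12\rho\,w\cdot y-\tfrac{10}3j^2-c\,y\cdot g .
\end{align*}
Then
\[
\D V_0=\int\bigl[\Q_0+r^2e\cdot\bigl(2r^2Ag+4ijw+(2p-\tfrac13)y\bigr)\bigr]dt .
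\]
\end{lemma}

\begin{proof}
The terms containing $e$ come from the dependence of $V_0$ on $g$, so we omit them. Let $I_1,\dots,I_5$ be the time integrals of $r^2Ag\cdot g$, $|y|^2$, $\rho\,w\cdot y$, $j^2$, and $y\cdot g$. We have $\dot j=j-\frac12r^2\rho_t$ and $r^2A(\rho w)=\rho y+ir^2\rho_tw$. Hence \eqref{ode} and \eqref{form} give
\begin{align*}
\dot I_1&=(4-2p)I_1+2\int\bigl[\rho\,y\cdot g+r^2\rho_tj-r^2Ag\cdot y\bigr]dt,\\
\dot I_2&=(4+2p)I_2+2\int r^2Ag\cdot y\,dt,\qquad\dot I_3=(2+4p)I_3+4\int\rho\,y\cdot g\,dt,\\
\dot I_4&=2I_4-\int r^2\rho_tj\,dt,\qquad\dot I_5=3I_5+I_1-I_2+I_3 .
\end{align*}
The displayed integrals cancel in the combination $I_1+I_2-\frac12I_3+2I_4$, and
\[
\D(I_1+I_2-\tfrac12I_3+2I_4)=(\tfrac13-2p)I_1+(\tfrac13+2p)I_2+(\tfrac56-2p)I_3-\tfrac{10}3I_4 .
\]
Adding $(2p-\frac13)\D I_5$ completes the proof.
\end{proof}

\subsection{Coercivity}
The density $\Q_0$ has no sign, so we replace $V_0$ with $V=V_0+\int\Gamma\,dt$. If $a\geq0$, we set $\chi=g$, $\tau=\rho$, and
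\[
\Gamma=-\tfrac c2|g|^2+\tfrac72\rho\,w\cdot g+p\rho^2 .
\]
If $a<0$, we set $\sigma=1-p\in(0,\frac12)$, $\rho_1=\sigma(3-4\sigma)$, and
\begin{gather*}
\theta=\frac{\rho}{4p-1}\wedge\sigma,\qquad\tau=\max\{\rho-\rho_1,0\},\qquad\chi=g-\theta w,\\
\Gamma=-\tfrac16\theta\,w\cdot y-|\chi|^2+\tfrac72\tau\,w\cdot\chi+\rho\theta^3+\rho\tau .
\end{gather*}
Note that $\theta=\sigma$ exactly when $\rho\geq\rho_1$.

\begin{lemma}[Coercivity]\label{L:coer}
For every $a>-\frac14$,
\[
\D V=\int\bigl[\Q+r^2e\cdot(2r^3Aw'+\mathcal R)\bigr]dt,
\]
where pointwise $\Q\gtrsim|y|^2+(1+\rho)|\chi|^2+\rho\tau^2$ and $|\mathcal R|^2\lesssim(1+\rho)\Q$.
\end{lemma}

\begin{proof}
We have $r^2Ag=r^3Aw'-py$ and $j=iw\cdot\chi$. Thus $|\mathcal R|\lesssim|y|+(1+\rho)|\chi|+\tau|w|$, and it suffices to bound $\Q$ from below. We again omit the terms containing $e$.

\textbf{1.} Let $a\geq0$, so that $p\geq1$. By \eqref{ode},
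\begin{align*}
\D(-\tfrac12|g|^2)&=(p+\tfrac56)|g|^2-\rho\,w\cdot g+y\cdot g,\\
\D(\rho\,w\cdot g)&=3(w\cdot g)^2+j^2+\rho^3-\rho\,w\cdot y+(2p-\tfrac83)\rho\,w\cdot g,\\
\D(\rho^2)&=(4p-\tfrac{11}3)\rho^2+4\rho\,w\cdot g .
\end{align*}
With $b=\frac{29}3p-\frac{82}9$, it follows that
\begin{align*}
\Q={}&\bigl[\tfrac23|y|^2-3\rho\,w\cdot y+\tfrac72\rho^3\bigr]+c(p+\tfrac56)|g|^2+\tfrac16j^2\\
&+\bigl[\tfrac{21}2(w\cdot g)^2+b\rho\,w\cdot g+p(4p-\tfrac{11}3)\rho^2\bigr].
\end{align*}
The first bracket is positive definite in $(y,\rho w)$ because $9<\frac{28}3$. Also $0<b\leq10p$ and $b\leq3(4p-\frac{11}3)$, so that $b^2<42p(4p-\frac{11}3)$. Thus the second bracket is positive definite in $(w\cdot g,\rho)$. As $\rho|g|^2=(w\cdot g)^2+j^2$, the claim follows.

\textbf{2.} Let $a<0$ and $\rho\leq\rho_1$. Here $\dot w=(p+\theta)w+\chi$ and
\begin{equation}\label{chi}
\dot\chi=(1-p-\theta)\chi-\tfrac2{4p-1}(w\cdot\chi)w-3\theta^2w-y .
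\end{equation}
By \eqref{form}, the first term of $\Gamma$ contributes $-\frac16(4p-\frac53+4\theta)\theta\,w\cdot y-\frac23\theta\,y\cdot\chi$. After adding $\Q_0$, the coefficient of $\theta\,w\cdot y$ is
\[
\tfrac{4p-1}2-c-\tfrac16(4p-\tfrac53+4\theta)=-\tfrac23\theta .
\]
By continuity we may assume $w\neq0$. Write $\chi=(X_1+iX_2)w$ and $y=(Y_1+iY_2)w$. Then $\Q=\rho(q_1+q_2)$, where
\begin{align*}
q_2&=\tfrac23Y_2^2+\ell X_2Y_2+(2p+\tfrac53+2\theta-\tfrac{10}3\rho)X_2^2,\\
q_1&=\tfrac23Y_1^2+(\ell X_1-\tfrac23\theta^2)Y_1+(2p+\tfrac53+6\theta)X_1^2\\
&\quad+(6+8\theta)\theta^2X_1+(8p-\tfrac{11}3+8\theta)\theta^3,
\end{align*}
and $\ell=\frac89+\frac43\sigma-\frac23\theta\in(0,\frac{14}9)$. We complete squares by means of
\begin{equation}\label{square}
\tfrac23Y^2+BY=\tfrac23(Y+\tfrac34B)^2-\tfrac38B^2,
\end{equation}
noting that $\frac38\ell^2\leq\frac{49}{54}$.

The coefficient of $X_2^2$ is affine in $\theta\in[0,\sigma]$, and $\rho_1\leq\frac9{16}$. It is therefore at least $\min\{\frac83,\frac{11}3-\frac{15}8\}>1$, and $q_2\gtrsim X_2^2+Y_2^2$.

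We have $(8p-\frac{11}3)\theta^3\geq\frac13\theta^3\geq\frac23\theta^4$. So what remains of $q_1$ after removing the square in \eqref{square} is at least
\[
(\tfrac74+6\theta)X_1^2-(7+8\theta)\theta^2|X_1|+8\theta^4 .
\]
This is $\gtrsim X_1^2+\theta^4$, because $(7+8\theta)^2\leq49+144\theta<56+192\theta$. Hence $q_1\gtrsim X_1^2+Y_1^2$.

\textbf{3.} Let $a<0$ and $\rho>\rho_1$. Now $\dot w=w+\chi$ and $\dot\chi=(\rho+a)w-y$. The five terms of $\Gamma$ contribute, in order,
\begin{gather*}
-\tfrac\sigma{18}w\cdot y-\tfrac\sigma3y\cdot\chi,\qquad\tfrac{11}3|\chi|^2-2(\rho+a)w\cdot\chi+2y\cdot\chi,\\
7(w\cdot\chi)^2+7\rho\,w\cdot\chi+\tfrac72\tau\bigl[|\chi|^2+(\rho+a)\rho-w\cdot y-\tfrac83w\cdot\chi\bigr],\\
\sigma^3(2w\cdot\chi-\tfrac53\rho),\qquad2(\rho+\tau)(\rho+w\cdot\chi)-\tfrac{11}3\rho\tau .
\end{gather*}
Put $\ell=\frac89+\sigma\leq\frac{25}{18}$, $b_1=\rho_1+a=2\sigma-3\sigma^2$, and $b_2=\frac13\sigma(1-2\sigma)$. In the notation of Step 2,
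\begin{align*}
q_2&=\tfrac23Y_2^2+\ell X_2Y_2+(\tfrac{11}3-\tfrac{10}3\rho_1+\tfrac16\tau)X_2^2,\\
q_1&=\tfrac23Y_1^2+(\ell X_1+b_2-3\tau)Y_1+(\tfrac{11}3+7\rho_1+\tfrac{21}2\tau)X_1^2\\
&\quad+(9\rho_1-2b_1+2\sigma^3-\tfrac13\tau)X_1+\tfrac72\tau(b_1+\tau)+\tfrac13\tau+2\rho_1-\tfrac53\sigma^3 .
\end{align*}
As before, $q_2\gtrsim Y_2^2+(1+\tau)X_2^2$. After removing the square in \eqref{square} from $q_1$, we are left with
\[
\tfrac18\tau^2+\tau\bigl[\tfrac{21}2X_1^2+(\tfrac94\ell-\tfrac13)X_1+\tfrac13+\tfrac72b_1+\tfrac94b_2\bigr]+q_0,
\]
where
\[
q_0=(\tfrac{11}3-\tfrac38\ell^2+7\rho_1)X_1^2+(9\rho_1-2b_1+2\sigma^3-\tfrac34\ell b_2)X_1+2\rho_1-\tfrac53\sigma^3-\tfrac38b_2^2 .
\]
The bracket is $\gtrsim X_1^2$, since $(\frac94\ell-\frac13)^2<9<14$. For $0<\sigma<\frac12$ we have
\[
\sigma^3\leq\tfrac14\rho_1\leq b_1-\sigma^3\leq\rho_1,\qquad0\leq b_2\leq\tfrac19\rho_1 .
\]
Consequently
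\[
q_0\geq(\tfrac{29}{10}+7\rho_1)X_1^2-\tfrac{17}2\rho_1|X_1|+\tfrac32\rho_1 .
\]
The discriminant condition for this expression is $\frac{121}{24}\rho_1<\frac{29}{10}$, which holds since $\rho_1\leq\frac9{16}$. Thus $q_0\gtrsim X_1^2+\rho_1$, and $q_1\gtrsim Y_1^2+(1+\tau)X_1^2+\tau^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mor}]
By Lemma~\ref{L:coer}, Young's inequality, and $\rho\lesssim r^{2/3}$, there is $c_0>0$ such that
\begin{equation}\label{mono}
(r^{-11/3}V)'\geq c_0r^{-2/3}\|Aw\|_t^2-C(1+r^{-2/3})\|e\|_t^2-2r^{1/3}\|Aw'\|_t\|e\|_t .
\end{equation}

\textbf{1.} We check that there are no boundary terms. Along a sequence $r\to\infty$ we have $\|w\|_t+\|g\|_t=O(r)$, $\|y\|_t=O(r^{5/3})$, and $\|Ag\|_t=O(r^{1/3})$. Along it, $V=O(r^{10/3})$.

As $r\to0$, all bounds are in $L^2_t$, and hence in $L^\infty_t$ by Bernstein's inequality. We start from $w=O(r^{1/2})$, so that $\dot g-(1-p)g=O(r^{3/2})$. The homogeneous solution $r^{1-p}$ is excluded because $g/r\in L^2$ near $r=0$. Thus $g=O(r^{3/2})$.

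If $a<0$, then \eqref{chi} with the term $r^2e$ restored applies for small $r$, and it gives $\chi=O(r^2)$ in the same way. If $a\geq0$, then $\dot w-pw=g$ gives $w=O(r)$, and then $g=O(r^2)$. In both cases every term of $V$ is $O(r^4)$.

Let $\mathcal E=\|(r^{1/3}+r^{-1/3})e\|_{L^2_{t,r}}$. Integrating \eqref{mono}, we get
\begin{equation}\label{m1}
\|r^{-1/3}Aw\|_{L^2_{t,r}}^2\lesssim\mathcal E^2+\mathcal E\|Aw'\|_{L^2_{t,r}}.
\end{equation}
The left-hand side is finite by hypothesis.

\textbf{2.} We apply \eqref{loc} to $Aw$, using $HAw=A^2w-AF(w)-Ae$, and integrate in time. We have $\|A^2w\|_t\lesssim r^{-2/3}\|Aw\|_t$, and for any $\eps>0$,
\[
|AF(w)|\lesssim r^{-1}|Aw|\leq(\eps r^{-2}+C_\eps r^{-2/3})|Aw| .
\]
We move $A$ off $e$, absorb the term with $\eps$ by Hardy's inequality, and let the cutoff increase to $1$. This gives $\|Aw'\|_{L^2_{t,r}}\lesssim\|r^{-1/3}Aw\|_{L^2_{t,r}}+\mathcal E$. Together with \eqref{m1}, this proves the proposition.
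\end{proof}

\subsection{Local smoothing controlled by the energy}
The next estimate is global in time and does not involve the mass.

\begin{proposition}[Local smoothing]\label{P:smoothing}
There exists $\delta_0>0$ with the following property. Let $w$ be regular with $\hat w=0$ for $|\omega|>2$. Let $e=(A-H)w-F(w)$, and suppose that
\[
\delta:=\sup_tE(w(t))^{1/2}+\|e\|_\N\leq\delta_0 .
\]
Define $z(r)=\|(k^2\wedge\lambda(r)k)\hat w\|_t$. Then $\|Aw\|_\X+\|r^{-1/3}z\|_{L^2}\lesssim\delta$.
\end{proposition}

\begin{proof}
Let $Z=\|r^{-1/3}z\|_{L^2}+\sup_{r\leq2}r^{-1/2}z(r)$. This is finite by Lemma~\ref{L:lin}(ii), and $\int_0^\infty z\,\frac{dr}r\lesssim Z$. By \eqref{radial},
\[
W(r):=r^{-2}\sup_t|w|^2\lesssim\delta\lambda(r)/r .
\]

\textbf{1.} We begin with the fast waves. For $r\geq1$, let $h=1_{k\geq\lambda(r)/3}(k|\hat w|+|\hat w'|)$. We claim that
\begin{equation}\label{fast}
\Bigl(\int_1^\infty r^{-4/3}\|h\|_t^2\,dr\Bigr)^{1/2}+\sup_{r\geq1}\|kh\|_t\lesssim\delta+\delta Z .
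\end{equation}
By Lemma~\ref{L:lin}(iii), $h\lesssim1_{k\geq\lambda/3}\,\beta+h_1$. Here $h_1$ is the contribution of $F(w)$, and
\[
\beta(\omega)=1_{|\omega|\leq2}\Bigl(|\tilde w_-(k)|+|\tilde w_+(k)|+\int_0^\infty|\hat e|\,ds\Bigr),\qquad\int k\beta^2\,d\omega\lesssim\delta^2 .
\]
The condition $k\geq\lambda/3$ forces $r\gtrsim k^{-3}$, and the integral of $r^{-4/3}$ over this set is $O(k)$. Thus the contribution of $\beta$ to \eqref{fast} is $O(\delta)$.

By \eqref{support}, $\|1_{k\geq K}\widehat{F(w)}\|_t\lesssim W\|1_{k\geq K/3}\hat w\|_t$ for every $K>0$. Summing dyadically, we obtain at radius $s$
\[
\|k1_{k\geq K}\widehat{F(w)}\|_t\lesssim W(s)\|k1_{k\geq K/3}\hat w\|_t\lesssim\frac{\delta\lambda(s)}{K\wedge\lambda(s)}\,\frac{z(s)}s .
\]
We take $K=\lambda(r)/3$. Then $K\gtrsim\lambda(s)$ for $s\geq r/2$, and $Kr\gtrsim r^{2/3}$. Therefore
\[
\|kh_1\|_t\lesssim\delta\int_{r/2}^\infty z(s)\frac{ds}s+\delta r^{-2}Z .
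\]
Since $r^{-1/3}h_1\lesssim kh_1$, the claim \eqref{fast} follows from Hardy's inequality in $L^2(r^{-2/3}dr)$.

\textbf{2.} We next construct the slow part of $w$. Proposition~\ref{P:mor} requires the error to be bounded near the origin, so we first introduce a corrector. Let
\[
w_1=\frac1{2\nu}\Bigl[r^p\int_{r_0}^rs^{1-p}e\,ds-r^{1-p}\int_0^rs^pe\,ds\Bigr],
\]
with $r_0=0$ if $p\leq1$ and $r_0=\infty$ if $p>1$. Then $Hw_1=-e$, the time frequencies of $w_1$ lie in $[-6,6]$, and
\[
\|w_1\|_{L^\infty_t}+\|w_1\|_t+r\|w_1'\|_t\lesssim\delta r .
\]
Let $\zeta$ be a smooth cutoff with $\zeta=1$ for $r\leq1$ and $\zeta=0$ for $r\geq2$. Set
\[
w_2=P_{\lambda(r)}w-\zeta w_1,\qquad e_2=(A-H)w_2-F(w_2).
\]

For $r\leq2$ we have $P_\lambda w=w$, and so
\[
e_2=(1-\zeta)e+F(w)-F(w_2)-\zeta Aw_1-2\zeta'w_1'-\zeta''w_1 .
\]
Hence $\|e_2\|_t\lesssim1_{r\geq1}\|e\|_t+\delta$ there. For $r\geq2$,
\[
e_2=P_\lambda e+\bigl[P_\lambda F(w)-F(P_\lambda w)\bigr]+2(\partial_rP_\lambda)w'+(\partial_r^2P_\lambda)w .
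\]
We compare both terms in the bracket with $F(P_{\lambda/3}w)$ and use \eqref{support}. This bounds the bracket by $W\lambda^{-1}\|h\|_t$. The symbol of $\partial_r^nP_\lambda$ is $O(r^{-n})$ for $n=1,2$ and is supported in $k\geq\lambda$. Thus $\|e_2\|_t\lesssim\|e\|_t+r^{-1}\|h\|_t$. By \eqref{dual} and \eqref{fast},
\[
\|(r^{1/3}+r^{-1/3})e_2\|_{L^2_{t,r}}\lesssim\delta+\delta Z .
\]

\textbf{3.} We verify the remaining hypotheses of Proposition~\ref{P:mor} for $w_2$. By Lemma~\ref{L:lin}(ii), $\|k\hat w\|_t$ is bounded in $r$, and hence so is $r^{1/3}\|Aw_2\|_t$. Next, apply \eqref{loc} to $w$ with the cutoff $\zeta_R=\zeta(\cdot/R)$, $R\geq1$. The nonlinear term has a favorable sign, and we find
\[
\|(\zeta_Rw)'\|_{L^2_{t,r}}^2\lesssim\int_0^{2R}\bigl(\|k\hat w\|_t^2+R^{-2}\|w\|_t^2\bigr)dr+\delta R^{1/2}\|(\zeta_Rw)'\|_{L^2_{t,r}}.
\]
The last term can be absorbed at each fixed time, since $e\in L^2_tL^1_r$. Thus $\int_0^R\|w'\|_t^2\,dr=O(R)$. With the regularity of $w$, this gives the conditions on $w_2$ and $w_2'$.

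Proposition~\ref{P:mor} now yields
\[
\|r^{-1/3}Aw_2\|_{L^2_{t,r}}+\|Aw_2'\|_{L^2_{t,r}}\lesssim\delta+\delta Z .
\]
For $r\leq2$ we have $z\lesssim\|Aw\|_t\lesssim r^{1/2}\|Aw_2'\|_{L^2_{t,r}}+\delta r$. For $r\geq2$,
\[
z\lesssim\|Aw_2\|_t+\lambda\|h\|_t,\qquad\|Aw\|_t\lesssim\|Aw_2\|_t+\|kh\|_t .
\]
Together with \eqref{fast}, these give $Z+\|Aw\|_\X\lesssim\delta+\delta Z$. We conclude by taking $\delta_0$ small.
\end{proof}

\section{Almost conservation of the energy}\label{S:energy}

In this section we show that a small critical perturbation can increase the energy by at most a bounded factor. The required smallness does not depend on the energy, the mass, or the time interval.

\begin{proposition}[Almost conservation]\label{P:energy}
There exists $\eps_0>0$ with the following property. Let $I=[t_0,t_1]$, $N>0$, $\psi\in C(I;H_0^1)$, and $f=(A-H)\psi-F(\psi)$. Suppose that $\psi(t_0)=\phi_1+\phi_2$ with $\phi_1,\phi_2\in H_0^1$ and
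\[
N^{-1/2}E(\phi_1)^{1/2}+\|\phi_2\|_\B+\|f\|_{\N(I)}\leq\eps\leq\eps_0 .
\]
Then $\psi$ has a regular extension to $\R$ such that, for every $L\geq N$, the functions $w=P_L\psi$ and $v=\psi-w$ obey $\|v_-\|_\B\lesssim\eps$ and
\[
X(L):=L^{-1/2}\sup_tE(w)^{1/2}+\|(A-H)w-F(w)\|_\N+\|(A-H)v\|_\N\lesssim\eps .
\]
In particular,
\begin{equation}\label{finite}
\|\psi\|_{S(I)}\lesssim1+(N^2|I|)^{1/6}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} We rescale to $N=1$ and construct the extension. The function $1_{H\leq1}\phi_2$ is $O(\eps)$ in $\dot H^1\cap\dot H^{3/4}$, so its energy is $O(\eps^2)$ by Sobolev embedding. We move it into $\phi_1$.

For $t\geq t_1$, we continue $\psi$ as a solution of \eqref{eq}. For $t\leq t_0$, we set $\psi=\psi_1+\psi_2$, where $\psi_1$ solves \eqref{eq} with $\psi_1(t_0)=\phi_1$ and $\psi_2=e^{-i(t-t_0)H}\phi_2$. The extension is regular. For $t\leq t_0$ we have $|f|\lesssim r^{-2}(|\psi_1|^2|\psi_2|+|\psi_2|^3)$. Thus \eqref{lowbounds} and Lemma~\ref{L:lin}(iv) give $\|f\|_{\N(\R)}\lesssim\eps$.

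By conservation of energy for $\psi_1$, the state $\psi_-$ is the sum of a term that is $O(\eps)$ in $\dot H^1$ and a term that is $O(\eps)$ in $\B$. Since $w_-=\varphi(H/L^2)\psi_-$, it follows that
\begin{equation}\label{incoming}
L^{-1/2}\|w_-\|_{\dot H^1}+\|v_-\|_\B\lesssim\eps\qtq{for all}L\geq1 .
\end{equation}

\textbf{2.} We claim that if $X=X(L)\leq\delta_0$, then
\begin{equation}\label{boot}
X\lesssim\eps+(\eps X)^{1/2}+X^{5/3}.
\end{equation}
We use only \eqref{incoming} and the bound on $f$, so we may rescale to $L=1$. Proposition~\ref{P:smoothing} and Lemma~\ref{L:lin}(iv) give
\[
\|Aw\|_\X\lesssim X,\qquad\|v\|_S+\|v\|_\X\lesssim\eps+X .
\]
Let $G=F(\psi)+f$ and $w_*=P_{1/3}w$. Note that $\|w-w_*\|_t\lesssim\|Aw\|_t$. By \eqref{lowbounds},
\begin{align*}
\|G-F(w)\|_\N+\|F(w)-F(w_*)\|_\N&\lesssim\eps+X^{4/3}(\|v\|_\X+\|Aw\|_\X)+\|v\|_S^3\\
&\lesssim\eps+X^{7/3}.
\end{align*}
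Write $e=(A-H)w-F(w)$. By \eqref{support},
\[
(A-H)v=(1-P_1)[G-F(w_*)],\qquad e=P_1[G-F(w_*)]+F(w_*)-F(w).
\]
Both are therefore $O(\eps+X^{7/3})$ in $\N$.

The function $w$ is smooth in time with values in $H_0^1$, and $\frac d{dt}E(w)=-\int e\cdot w_t\,dr$. Its potential energy tends to zero along a sequence $t\to-\infty$, by interpolation between the mass and the $L^5$ bound in Lemma~\ref{L:lin}(iv). Hence \eqref{incoming} and \eqref{dual} give
\[
\sup_tE(w)\lesssim\eps^2+\|Aw\|_\X\|e\|_\N\lesssim\eps^2+X(\eps+X^{7/3}).
\]
This proves \eqref{boot}.

\textbf{3.} The kernel of $P_L$ depends continuously on $L$ in $L^1_t$, so $X$ is continuous. As $L\to\infty$, the energy of $w$ stays bounded, $w\to\psi$ in $S$, and $P_LG\to G$ in $\N$. Thus $X(L)\to\|f\|_\N\lesssim\eps$. By \eqref{boot} and continuity, $X(L)\lesssim\eps$ for all $L\geq1$. Finally, \eqref{finite} follows from \eqref{lowbounds} for $w$ and Lemma~\ref{L:lin}(iv) for $v$.
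\end{proof}

If the local mass is bounded, the local energy drops by a power within a short time.

\begin{corollary}[Decay of the local energy]\label{C:gain}
In the setting of Proposition~\ref{P:energy}, suppose that $N\geq1$, that $I=[t_0,t_0+3\ell]$ with $\ell\leq1$, and that $\|\psi\|_{L^2(I\times(0,3))}\leq1$. Fix a smooth $0\leq\zeta\leq1$ that vanishes for $r\geq3$. Then there exists $t\in[t_0+\ell,t_0+2\ell]$ such that $w=P_N\psi$ and $v=\psi-w$ satisfy
\[
E(\zeta w(t))\lesssim\ell^{-2}N^{5/6},\qquad\|\zeta v(t)\|_\B\lesssim(\ell N)^{-1/2}.
\]
\end{corollary}

\begin{proof}
In this proof $\|\cdot\|$ denotes the norm of $L^2(\R\times(0,3))$.

Write $v=\sum v_K$, where $v_K=(P_{2K}-P_K)\psi$ and $K=N,2N,\dots$. Proposition~\ref{P:energy} and Lemma~\ref{L:lin}(ii) give $\|(A-H)v_K\|_\N\lesssim1$ and $\sup_r\|v_K\|_t\lesssim K^{-1}$. Then \eqref{loc} gives $\|(\zeta v_K)'\|\lesssim1$. Interpolating and summing, we get
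\begin{equation}\label{vloc}
\|v\|\lesssim N^{-1},\qquad\|\zeta v\|_{L^2_t\dot H^{1/2}}\lesssim N^{-1/2}.
\end{equation}

We apply Proposition~\ref{P:smoothing} to $w(t/N^2,r/N)$. On $r\leq3N$ we have $\lambda\gtrsim N^{-1/3}$ and $\int_0^{3N}z^2\,dr\lesssim N^{2/3}$. Undoing the scaling gives
\[
\|(k^2\wedge N^{2/3}k)\hat w\|\lesssim N^{5/6}.
\]
Split $w=w_{\mathrm{lo}}+w_{\mathrm{hi}}$ at $k=N^{2/3}$. Then
\[
\|Aw_{\mathrm{lo}}\|\lesssim N^{5/6},\qquad\||A|^{1/2}w_{\mathrm{hi}}\|\lesssim N^{1/6},\qquad\|w_{\mathrm{hi}}\|+\|1_Iw_{\mathrm{lo}}\|\lesssim1,
\]
where the last bound uses \eqref{vloc} and the hypothesis on $\psi$.

Let $\vartheta(t)$ be supported in $I$ and equal to $1$ on its middle third, with $|\partial_t\vartheta|\lesssim\ell^{-1}$. By interpolation,
\[
\||A|^{1/2}(\vartheta w_{\mathrm{lo}})\|^2\lesssim N^{5/6}+\ell^{-1},\qquad\||A|^{1/2}(\vartheta w_{\mathrm{hi}})\|^2\lesssim\ell^{-1}N^{1/3}.
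\]
We now apply \eqref{loc} to $w$, insert $Hw=Aw-F(w)-e$, and integrate against $\vartheta^2$. This gives
\[
\int\vartheta^2E(\zeta w)\,dt\lesssim\||A|^{1/2}(\vartheta w)\|^2+\|\vartheta w\|^2+\|e\|_\N\|\vartheta(\zeta w)'\| .
\]
After absorbing the last term, the left-hand side is $O(\ell^{-1}N^{5/6})$. The result follows from this, \eqref{vloc}, and Chebyshev's inequality.
\end{proof}

\section{Large times}\label{S:large}

In this section we bound the solution for large times. After a rescaling, any datum in $\B$ is a bump of small mass near the origin plus a small critical remainder. We prove the following.

\begin{proposition}[Large-time bound]\label{P:large}
There exists $m_0>0$ with the following property. Let $\psi_0=\phi+\phi_*\in H^1_0$, where $\phi\in C_c^\infty(0,1)$ and $\|\phi\|_2+\|\phi_*\|_\B\leq m\leq m_0$. Then the solution of \eqref{eq} with data $\psi_0$ obeys $\|\psi\|_{S([1,\infty))}\leq1$.
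\end{proposition}

Let $\zeta_0$ be smooth and nondecreasing, with $\zeta_0(r)=0$ for $r\leq0$ and $\zeta_0(r)=1$ for $r\geq\frac12$. Put $\zeta_n=\zeta_0(\cdot-n)$. On the whole line, define
\[
U(t)=e^{it\partial_r^2},\qquad\Pi_+=\zeta_1(-i\partial_r),\qquad\Pi_-=1-\Pi_+ .
\]
We use the one-dimensional Strichartz estimates. We also use the local smoothing estimate $\|U(t)f\|_{L^\infty_rL^2_t}\lesssim\|f\|_{\dot H^{-1/2}(\R)}$ of \cite{KPV} and its dual.

For all $l,n\geq0$, the kernels $K_\pm(t,x)$ of $\Pi_\pm U(t)$ satisfy
\begin{align}
|\partial_x^lK_+(t,x)|&\lesssim(|x|+|t|)^{-n}&&\text{if }tx\leq0,\ |x|\geq\tfrac12,\label{K1}\\
|\partial_x^lK_-(t,x)|&\lesssim|x|^{-n}&&\text{if }0\leq t\leq1,\ x\geq\tfrac12,\label{K2}\\
|\partial_x^lK_+(t,x)|&\lesssim t^{-l-1}&&\text{if }0<t\leq1,\ |x|\leq1 .\label{K3}
\end{align}
Indeed, in \eqref{K1} the phase $x\xi-t\xi^2$ has derivative of size $|x|+2|t|\xi$. Each integration by parts thus gains a factor $\xi^{-1}(|x|+|t|)^{-1}$. For \eqref{K2}, note that $1-\zeta_1(\xi)-\zeta_1(-\xi)$ has compact support, and use \eqref{K1}. For \eqref{K3}, estimate the region $\xi\lesssim1/t$ trivially and integrate by parts elsewhere.

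\subsection{Exterior estimates}

\begin{lemma}[Exterior Strichartz estimate]\label{L:ext}
Let $|J|\leq\delta^2$, and let $y\in C(J;H^1(s,\infty))$ solve $(A+\partial_r^2)y=G_1+G_2$. Then
\[
\|y\|_{L^4_tL^\infty_r(J\times(s+\delta,\infty))}\lesssim\|y\|_{L^\infty_tL^2_r}+\|G_1\|_{L^1_tL^2_r}+\|G_2\|_{L^{4/3}_tL^1_r},
\]
where the norms on the right are taken over $J\times(s,\infty)$.
\end{lemma}

\begin{proof}
By scaling and translation, we may take $\delta=1$ and $s=0$. Subtracting a Duhamel integral on the line and using the Strichartz estimates, we may assume that $G_1=G_2=0$, with $y\in C(J;L^2)$. Then $\zeta_0y$ solves the free equation with the source $\partial_r(2\zeta_0'y)-\zeta_0''y$, which is supported in $[0,\frac12]$.

We write the Duhamel formula for $\Pi_-\zeta_0y$ from the left endpoint of $J$, and for $\Pi_+\zeta_0y$ from the right endpoint. The free terms obey the Strichartz estimate. By \eqref{K1} and \eqref{K2}, the integrals are $O(\|y\|_{L^\infty_tL^2_r})$ pointwise on $r\geq1$.
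\end{proof}

\begin{lemma}[Removal of the outgoing wave]\label{L:out}
Let $\psi$ be as in Proposition~\ref{P:large}, with $m$ sufficiently small. Then
\begin{equation}\label{extbound}
\sup_{0\leq t\leq1}\|\psi(t)\|_{L^2(0,3)}+\|1_{r\geq1}\psi\|_{S([0,1])}\lesssim m .
\end{equation}
Moreover, for each $t_0\in[0,1]$ there exists $\psi_{\mathrm{out}}\in C([t_0,\infty);H^1_0)$, supported in $r\geq1$, such that
\begin{gather}
\|\psi_{\mathrm{out}}\|_{L^\infty_tL^2_r}+\|\psi_{\mathrm{out}}\|_{S([t_0,\infty))}+\|(A-H)\psi_{\mathrm{out}}\|_{\N([t_0,\infty))}\lesssim m,\label{o1}\\
\|\zeta_2\psi(t_0)-\psi_{\mathrm{out}}(t_0)\|_\B\lesssim m,\label{o2}\\
\|(1-\zeta_2)\psi_{\mathrm{out}}(t)\|_{H^1}\lesssim m(t-t_0)^{-2}\qtq{for}t_0<t\leq1 .\label{o3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\beta=\varphi(H)\phi_*$ and $b=\zeta_1\beta$. The Hankel representation gives $|\beta|\lesssim m\log(2+r)$ and $\|\beta'\|_2+\|H\beta\|_{H^1}\lesssim m$. Hence $\|Hb\|_{H^1}+\|b\|_\B\lesssim m$. The function $y=\psi-b$ satisfies $\|y(0)\|_2\lesssim m$ and
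\begin{equation}\label{yeq}
(A+\partial_r^2)y=ar^{-2}y+Hb+F(\psi).
\end{equation}

Let $T\leq1$, and suppose that $\mu=\sup_{[0,T]}\|y\|_2$ is smaller than a suitable absolute constant. For $s\geq\frac12$, let $\Theta(s)=\|y\|_{L^4_tL^\infty_r([0,T]\times(s,\infty))}$. This is bounded in $s$ because $y\in C_tH^1$. On $r\geq\frac12$ we have $|F(\psi)|\lesssim|y|^3+r^{-2}|b|^3$. Also $\||y|^3\|_{L^1(s,\infty)}\leq\mu^2\|y\|_{L^\infty(s,\infty)}$. We apply Lemma~\ref{L:ext} on intervals of length at most $\delta^2$ and sum in $\ell^4$. This gives
\[
\Theta(s+\delta)\leq C\delta^{-1/2}(\mu+m)+\tfrac12\Theta(s),\qquad0<\delta\leq1 .
\]
Iterating along $s=\frac12+2^{-n}$ yields $\Theta(1)\lesssim\mu+m$. By interpolation,
\[
\|y\|_{L^6([0,T]\times(1,\infty))}\lesssim\mu+m .
\]

On the other hand, $\Im(\bar yF(\psi))=r^{-2}|\psi|^2\Im(\bar yb)$, and $b$ is supported in $r\geq1$. The mass identity for \eqref{yeq} therefore gives
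\[
\mu\lesssim m+\|r^{-2}|\psi|^2b\|_{L^1_tL^2_r}\lesssim m+m(\mu+m)^2 .
\]
By continuity in $T$, we have $\mu\lesssim m$ for $T=1$. This proves \eqref{extbound}.

\textbf{2.} We show that the incoming part is small. Let $Y=\zeta_1y$, regarded as a function on the line. Since $\zeta_1\phi=0$, the function $Y(0)$ is $O(m)$ in $L^2\cap\B$, and hence in $B^{1/2}_{2,3}(\R)$. The source term in the free equation for $Y$ has three parts.

The first is $\zeta_1Hb$, which is $O(m)$ in $H^1$. The second is $\zeta_1(ar^{-2}y+F(\psi))$. By Step 1 it is $O(m)$ in $L^1_rL^2_t\cap L^1_tL^2_r$, so its Duhamel integral is $O(m)$ in $H^{1/2}(\R)$. The third is $\partial_r(2\zeta_1'y)-\zeta_1''y$, which is supported in $[1,\frac32]$. By \eqref{K2}, its contribution to $\zeta_2\Pi_-Y$ is $O(m)$ in $H^1$.

Multiplication by $\zeta_2$ maps $B^{1/2}_{2,3}(\R)$ into $\B$, by interpolation. We conclude that
\[
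\sup_{0\leq t\leq1}\|\zeta_2\Pi_-Y(t)\|_\B\lesssim m .
\]

\textbf{3.} Set $z(t)=\Pi_+U(t-t_0)\zeta_2Y(t_0)$ and $\psi_{\mathrm{out}}=\zeta_1z$. At time $t_0$,
\[
\zeta_2\psi-\psi_{\mathrm{out}}=\zeta_2b+\zeta_2\Pi_-Y-\zeta_1[\Pi_+,\zeta_2]Y .
\]
The commutator maps $L^2$ to $H^1$, and \eqref{o2} follows. The function $z$ has frequencies $\xi\geq1$, so it is $O(m)$ in $L^\infty_tL^2_r\cap L^6_{t,r}\cap L^\infty_rL^2_t$. Moreover,
\[
(A-H)\psi_{\mathrm{out}}=2\zeta_1'z'+\zeta_1''z-ar^{-2}\zeta_1z .
\]
By \eqref{K1}, the first two terms are $O(m(1+t-t_0)^{-2})$ on their support. This proves \eqref{o1}. Finally, \eqref{o3} follows from \eqref{K1} and \eqref{K3}.
\end{proof}

\subsection{Induction on the local energy}

\begin{proof}[Proof of Proposition~\ref{P:large}]
We choose a small constant $\eps\leq\eps_0/3$, then a large constant $\Lambda_0$, and finally $m_0$. Call a pair $(t_0,\Lambda)$ \emph{good} if
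\[
(1-\zeta_2)\psi(t_0)=\phi_1+\phi_2\qtq{with}\phi_1,\phi_2\in H_0^1,\quad E(\phi_1)\leq\Lambda,\quad\|\phi_2\|_\B\leq\eps .
\]

\textbf{1.} Suppose that $(t_0,\Lambda)$ is good, that $\Lambda\geq\Lambda_0$, and that $I=[t_0,t_0+3\ell]\subset[0,1]$ with $\ell=\Lambda^{-1/100}$. We claim that $(t,\Lambda/2)$ is good for some $t\in I$.

Let $\Psi=\psi-\psi_{\mathrm{out}}$, with $\psi_{\mathrm{out}}$ as in Lemma~\ref{L:out}. By \eqref{o2},
\begin{equation}\label{Psidata}
\|\Psi(t_0)-(1-\zeta_2)\psi(t_0)\|_\B\lesssim m .
\end{equation}
The difference $F(\psi)-F(\Psi)$ is supported in $r\geq1$. Thus \eqref{extbound} and \eqref{o1} give
\[
\|(A-H)\Psi-F(\Psi)\|_{\N(I)}+\|\Psi\|_{L^2(I\times(0,3))}\lesssim m .
\]
For $m\ll\eps$, Corollary~\ref{C:gain} applies to $\Psi$ with $N=\Lambda/\eps^2$ and $\zeta=1-\zeta_2$. At the time $t$ that it provides, we write $\zeta\psi=\zeta(w+\psi_{\mathrm{out}})+\zeta v$. Using \eqref{o3}, we obtain
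\[
E\bigl(\zeta(w+\psi_{\mathrm{out}})\bigr)\lesssim\ell^{-2}N^{5/6}+\ell^{-8},\qquad\|\zeta v\|_\B\lesssim(\ell N)^{-1/2}.
\]
These quantities are at most $\Lambda/2$ and $\eps$, respectively, if $\Lambda_0=\Lambda_0(\eps)$ is large. This proves the claim.

\textbf{2.} Since $\psi_0\in H_0^1$, the pair $(0,2^J\Lambda_0)$ is good for some integer $J\geq0$. We enlarge $\Lambda_0$ in advance so that $3\sum_{n\geq0}(2^n\Lambda_0)^{-1/100}\leq1$. After $J$ applications of Step 1, we reach a good pair $(t_0,\Lambda_0)$ with $t_0\leq1$.

We estimate the frequencies of $(1-\zeta_2)\psi(t_0)$ below $\Lambda_0^{1/2}/m$ by \eqref{extbound}, and the others by the decomposition. This gives
\[
\|(1-\zeta_2)\psi(t_0)\|_\B\lesssim\eps+m^{1/2}\Lambda_0^{1/4}\lesssim\eps
\]
once $m_0$ is small. Now apply Lemma~\ref{L:lin}(iv) to $\Psi=\psi-\psi_{\mathrm{out}}$, starting from this time $t_0$. By \eqref{Psidata} and \eqref{o1},
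\[
\|\psi\|_{S([t_0,T])}\lesssim\eps+\|\psi\|_{S([t_0,T])}^3\qtq{for all}T>t_0 .
\]
For small $\eps$, a continuity argument completes the proof.
\end{proof}

\section{Scattering and uniform bounds}\label{S:proof}

In this section we prove Theorem~\ref{T:main}, beginning with the qualitative statement.

\begin{proof}[Proof of global existence and scattering]
Let $\psi_0\in\B$ and $m=\min\{m_0,\eps_0\}$. By density, there is $\phi\in C_c^\infty(0,\infty)$ with $\|\psi_0-\phi\|_\B<m/2$. After a dyadic rescaling, we may assume that $\phi$ is supported in $(0,1)$ and $\|\phi\|_2\leq m/2$. Choose $N$ so that $E(\phi)\leq Nm^2/4$.

Let $\psi_{0,n}\in H^1_0$ converge to $\psi_0$ in $\B$, and let $\psi_n$ be the corresponding solutions. For large $n$, the bound \eqref{finite} on $[0,1]$ and Proposition~\ref{P:large} give
\[
\|\psi_n\|_{S([0,\infty))}\lesssim1+N^{1/3}.
\]
The same holds for negative times, by time reversal. By Proposition~\ref{P:local}(ii), the solution $\psi$ with data $\psi_0$ is global and belongs to $S(\R)$.

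Thus $F(\psi)\in\N$. By Lemma~\ref{L:lin}(i), $e^{itH}\psi(t)-\psi_0$ converges in $\dot H^{1/2}$ as $t\to\pm\infty$. Lemma~\ref{L:lin} also bounds the left-hand side of \eqref{uniform} by $C(\|\psi_0\|_\B+\|\psi\|_S^3)$.
\end{proof}

For the uniform bound we use a profile decomposition, following \cite{BG,K}. For $\gamma=(L,\tau)\in2^{\mathbb Z}\times\R$, set
\[
\gamma\phi=(e^{i\tau H}\phi)(L\,\cdot),\qquad T_\gamma\psi(t,r)=\psi(L^2t-\tau,Lr).
\]
The maps $\gamma$ form a group of isometries of $\B_q$, and $e^{-itH}\gamma\phi=T_\gamma e^{-itH}\phi$. We write $\gamma_n\to\infty$ if $|\log L_n|+|\tau_n|\to\infty$.

\begin{lemma}[Linear profile decomposition]\label{L:profile}
Let $2\leq q<3$ and $\|\phi_n\|_{\B_q}\leq M$. Along a subsequence there exist $\phi^j\in\B_q$, possibly zero, and parameters $\gamma_n^j$ such that $\sum_j\|\phi^j\|_{\B_q}^q\leq M^q$, $(\gamma_n^j)^{-1}\gamma_n^l\to\infty$ for $j\neq l$, and
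\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Bigl\|e^{-itH}\Bigl(\phi_n-\sum_{j\leq J}\gamma_n^j\phi^j\Bigr)\Bigr\|_S=0 .
\]
For each $j$, either $\tau_n^j\equiv0$ or $\tau_n^j\to\pm\infty$.
\end{lemma}

\begin{proof}
We first prove an inverse estimate. Suppose that $\|e^{-itH}\phi_n\|_S\geq\eps$. By \eqref{bern}, the dyadic sequence whose $\ell^3$ norm defines $S$ is bounded in $\ell^q$. As $q<3$, after rescaling we have $\|e^{-itH}\phi_n\|_{L^6(\R\times[1,2])}\gtrsim_{\eps,M}1$.

By \eqref{bern} again, the frequencies outside $[1/K,K]$ contribute $O(MK^{-1/6})$ to this norm. The remaining part is bounded in $L^2(\R\times[1,2])$ by $C_KM$, so its supremum is bounded below when $K=K(\eps,M)$ is large. That is, there are $t_n\in\R$ and $r_n\in[1,2]$ with
\[
\Bigl|\int_{1/K}^Ke^{-it_nk^2}\mathcal J(kr_n)\tilde\phi_n(k)\,dk\Bigr|\gtrsim_{\eps,M}1 .
\]
Along a subsequence $r_n$ converges, and $e^{-it_nH}\phi_n$ has a weak limit of norm $\gtrsim_{\eps,M}1$.

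Next, if $f_n\rightharpoonup f$ in $\B_q$, then
\[
\limsup\|f_n-f\|_{\B_q}^q\leq\limsup\|f_n\|_{\B_q}^q-\|f\|_{\B_q}^q .
\]
This follows from the Hilbert space expansion in each dyadic block and $(x+y)^{q/2}\geq x^{q/2}+y^{q/2}$.

We now subtract weak limits successively, each time choosing one with at least half the largest possible norm. The last inequality gives the summability of the profiles. The inverse estimate then shows that the remainders tend to zero. By the Riemann--Lebesgue lemma and density, $\gamma_nf\rightharpoonup0$ whenever $\gamma_n\to\infty$. This gives the orthogonality of the parameters by induction. A finite limit of $\tau_n^j$ can be absorbed into $\phi^j$.
\end{proof}

\begin{proof}[Proof of \eqref{uniform}]
Suppose that the bound fails. Then there are data $\phi_n$, bounded in $\B_q$, whose solutions satisfy $\|\psi_n\|_S\to\infty$. We apply Lemma~\ref{L:profile}. By Proposition~\ref{P:local}(i), there are solutions $\psi^j$ with
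\[
\|\psi^j(-\tau_n^j)-e^{i\tau_n^jH}\phi^j\|_\B\to0 .
\]
Each $\psi^j$ is global and lies in $S$, by the first part of the theorem. The small-data bound gives $\sum_j\|\psi^j\|_S^3<\infty$.

Let $\Psi_n^J=\sum_{j\leq J}T_{\gamma_n^j}\psi^j$. We may approximate each $\psi^j$ in $S$ by a function with compact support in $\R\times(0,\infty)$. By orthogonality, the transformed supports are disjoint for large $n$. Thus \eqref{tri} gives
\[
\Bigl\|F(\Psi_n^J)-\sum_{j\leq J}F(T_{\gamma_n^j}\psi^j)\Bigr\|_\N\to0\qtq{as}n\to\infty .
\]
So $\Psi_n^J$ is an approximate solution. Since $\|\Psi\|_S^3\sim\|F(\Psi)\|_\N$, we also have
\[
\limsup_{n\to\infty}\|\Psi_n^J\|_S^3\lesssim\sum_j\|\psi^j\|_S^3\qtq{uniformly in}J .
\]
Finally, $\|e^{-itH}(\phi_n-\Psi_n^J(0))\|_S$ is as small as we wish if $J$, and then $n$, is large. Proposition~\ref{P:local}(ii) now shows that $\|\psi_n\|_S$ is bounded. This contradiction completes the proof of Theorem~\ref{T:main}.
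\end{proof}

\end{document}
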